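\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\arraystretch}{1.3}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{{\cal H}}

\begin{document}

\begin{center}
{\Large Quark Pauli Effect among Any Number\\[4pt] of Hyperons and Nucleons}\\
\bigskip
Claude. Autonomous unpublished manuscript\\
\bigskip
ABSTRACT
\end{center}

\begin{quote}
The eigenvalue problem of the quark antisymmetrizer is solved exactly for any number of octet baryons in the most compact orbital configuration. Complete solutions have been available for two and three baryons. Using the particle-hole symmetry of the 18-quark shell, we obtain all the remaining nonzero eigenvalues: nine for four baryons, two for five and one for six. Exactly five flavor-spin multiplets of four baryons are forbidden without containing any forbidden pair or triple. The $\Sigma NNN$ system is strongly or completely blocked except at $J=0$, $I=\frac12$, the quantum numbers assigned to the bound state of $^4_\Sigma$He.
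\end{quote}

\section{Introduction}

This paper treats two problems of the quark cluster model. The first is to find the strength of the quark Pauli blocking in every flavor-spin channel of $A$ octet baryons, for every $A$. The second is to find where forbidden states appear that cannot be traced to the two-baryon system.

Oka \cite{Oka} classified the short-range hyperon-nucleon ($YN$) repulsion by the eigenvalue $e$ of the resonating-group normalization kernel, following refs.~\cite{OY}. The two-baryon theory has since been refined in many ways \cite{FSN,SH}. Several nucleons, with or without a $\Lambda$, were studied in refs.~\cite{Toki,Nemura}. The most complete extension known to us is that of Nakamoto and Suzuki \cite{NS}, who solved all three-octet-baryon channels by evaluating a 55-term antisymmetrizer with SU(3) recoupling coefficients. We complete the classification for all $A$ by means of sum rules, which need neither the expanded antisymmetrizer nor such coefficients.

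\section{Short-distance repulsion among many baryons}

Is the quark Pauli principle exhausted by its effect on pairs of baryons? Consider
\begin{equation}
 \Sigma^+_\uparrow\,p_\uparrow\,p_\downarrow\,n_\uparrow \label{example}
\end{equation}
with all quarks in the $0s$ orbit. This state has seven $u$ quarks for six places, and it vanishes. Yet it contains no forbidden state of two or three baryons, as will be shown in sect.~5.

To formulate the general problem, take one orbit for each flavor, so that there are 18 color-spin-flavor modes. Let $B^\dagger_\alpha$ ($\alpha=1,\dots,16$) create a normalized three-quark octet baryon with the SU(6) spin-flavor wave function. Let $b^\dagger_\alpha$ create an elementary fermion with the same labels, and let $\HH_A$ be the space of $A$ such fermions. We define
\begin{equation}
 T\,b^\dagger_{\alpha_1}\cdots b^\dagger_{\alpha_A}|0)
 =B^\dagger_{\alpha_1}\cdots B^\dagger_{\alpha_A}|0\rangle ,
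 \qquad N_A=T^\dagger T\ \ \mbox{on }\HH_A .
\end{equation}
For oscillator orbits with a common frequency, the antisymmetrizer conserves the number of quanta, and $N_A$ is the zero-quantum block of the normalization kernel. Its eigenvalues are the $e$ of ref.~\cite{Oka} and the $\mu$ of ref.~\cite{NS}. One has $e=1$ for elementary baryons and $e=0$ for a forbidden state.

The map $T$ commutes with the SU(3)$\times$SU(2) rotations of the mode labels. This holds even if the strange quark has its own mass and orbit, so no flavor symmetry of the hamiltonian is assumed. We denote a channel by $c=R_J$, its conjugate by $\bar c=\ov R_J$, and its dimension by $d_c=(2J+1)\dim R$. The flavor Casimir is $C=0,3,6,8,12,18$ for $R=1,8,27$, etc., in the order $1,8,10,27,35,28$.

The color singlets of $3A$ quarks form a single SU(6) representation \cite{AMS,MS}. Its content is $8_{1/2}+10_{3/2}$ for $A=1$, and
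\begin{equation}
\begin{split}
 A=2:&\quad (1+27+28)_0+(8+10+\ov{10}+35)_1+(8+27)_2+\ov{10}_3,\\
 A=3:&\quad (8+27+35+\ov{35})_{1/2}+(1+8+10+\ov{10}+27+64)_{3/2}\\
     &\qquad +(1+8+27)_{5/2}+8_{7/2}+1_{9/2}.
\end{split}\label{content}
\end{equation}
The content for $6-A$ is conjugate to that for $A$. No channel occurs twice, and hence $TT^\dagger$ is a number $e_A(c)$ in each of them. Since $T^\dagger T$ and $TT^\dagger$ have the same nonzero spectrum, \emph{each channel of $\HH_A$ has at most one allowed multiplet}. All states of the channel orthogonal to it are forbidden.

Our main result is Table~\ref{main}, which is derived in the next two sections. We take the two-baryon eigenvalues from refs.~\cite{OY,FSN}. They include one zero, for the pair $8_0$. The three-baryon part reproduces the problem solved in ref.~\cite{NS} and is rederived as an intermediate step. For $A\ge4$, the entry $\ov{28}_0$ is the $NNNN$ norm, which belongs to the class of systems treated earlier \cite{Toki}. To our knowledge the other eleven entries are new.

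\begin{table}[t]
\caption{All nonzero eigenvalues of $N_A$ for $A\ge2$. Each occurs on exactly one multiplet. Every other state is forbidden, including all states with $A\ge7$.}
\label{main}
\begin{center}
\begin{tabular}{|c|l|c||c|l|cl|}
\hline
$A$ & $R_J$ & $e$ & $A$ & $R_J$ & \multicolumn{2}{c|}{$e$}\\
\hline
2 & $1_0$ & 2 & 4 & $1_0$ & 325/81 & 4.012\\
  & $27_0$ & 10/9 & & $27_0$ & 1775/2187 & 0.812\\
  & $8_1$ & 8/9 & & $\ov{28}_0$ & 100/81 & 1.235\\
  & $10_1$ & 2/9 & & $8_1$ & 2225/1458 & 1.526\\
  & $\ov{10}_1$ & 10/9 & & $10_1$ & 175/729 & 0.240\\
\cline{1-3}
3 & $8_{1/2}$ & 130/81 & & $\ov{10}_1$ & 875/729 & 1.200\\
  & $27_{1/2}$ & 200/243 & & $\ov{35}_1$ & 500/729 & 0.686\\
  & $35_{1/2}$ & 4/81 & & $8_2$ & 97/162 & 0.599\\
  & $\ov{35}_{1/2}$ & 100/81 & & $27_2$ & 152/2187 & 0.070\\
\cline{4-7}
  & $1_{3/2}$ & 35/27 & 5 & $8_{1/2}$ & 1475/729 & 2.023\\
  & $8_{3/2}$ & 5/9 & & $\ov{10}_{3/2}$ & 820/729 & 1.125\\
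\cline{4-7}
  & $10_{3/2}$ & 1/27 & 6 & $1_0$ & 11800/2187 & 5.396\\
  & $\ov{10}_{3/2}$ & 25/27 & & & &\\
  & $27_{3/2}$ & 35/243 & & & &\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Quark cluster model in the $0s$ shell}

We first count the octet baryons in a color singlet of $3A$ quarks. Let $P^c$, $P^\sigma$ and $P^f$ exchange color, spin and flavor. On a color singlet, $\sum_{k\ne i}\lambda_i\cdot\lambda_k=-\frac{16}3$. Therefore, with $a_{ij}=(1-P^c_{ij})/2$,
\begin{equation}
 \sum_{k\ne i}P^c_{ik}=A-3,\qquad \sum_{k\ne i}a_{ik}=A+1. \label{color}
\end{equation}
The number of spin-0, color-antitriplet pairs is $g_A=\sum_{i<j}a_{ij}(1-P^\sigma_{ij})/2$. Antisymmetry gives $P^cP^\sigma=-P^f$, and one has
\[
 \sum_{i<j}P^\sigma_{ij}=J(J+1)+\tfrac34A(3A-4),\qquad
 \sum_{i<j}P^f_{ij}=C+\tfrac32A(A-3).
\]
It follows that
\begin{equation}
 g_A=\tfrac14\left[\tfrac34A(14-A)-J(J+1)-C\right]. \label{g}
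\end{equation}

The operator $M_A=\sum_\alpha B^\dagger_\alpha B_\alpha$ is the sum, over quark triples, of the projector on color singlet and spin $\frac12$. The spin projector is $\frac23$ times the sum of the three pair spin-singlet projectors. The color projector is $a_{ij}(1-P^c_{ik}-P^c_{jk})/3$, and its sum over $k$ is $a_{ij}(A+2)/3$ by eq.~(\ref{color}). Thus
\begin{equation}
 M_A=\tfrac29(A+2)\,g_A . \label{M}
\end{equation}

\medskip
Next, let $|\Omega\rangle$ be the filled 18-quark shell. Let $\Theta$ be the antiunitary map with $\Theta|0\rangle=|\Omega\rangle$ that interchanges quark creation and annihilation operators. It sends the channel $c$ of $A$ baryons to the channel $\bar c$ of $6-A$ baryons, and $B^\dagger_\alpha B_\alpha$ to $B_\alpha B^\dagger_\alpha$. Hence $\sum_\alpha B_\alpha B^\dagger_\alpha=M_{6-A}$ on $A$ baryons, evaluated with the same $J$ and $C$.

For an operator $X$ on $\HH_A$, put $\hat X=\sum_\alpha b^\dagger_\alpha Xb_\alpha$. This is the sum of $X$ over the $A$-baryon subsystems of $A+1$ baryons. From $Tb^\dagger_\alpha=B^\dagger_\alpha T$ we obtain the \emph{linear sum rule}
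\begin{equation}
 \tr(N_{A+1}\hat X)=\sum_\alpha\tr(XT^\dagger B_\alpha B^\dagger_\alpha T)
 =\tr(XN_AM_{6-A}). \label{lin}
\end{equation}
Each baryon belongs to $A$ subsystems and each pair to $A-1$, so that
\begin{equation}
 \hat 1=A+1,\qquad \widehat{J^2}=(A-1)J^2+\tfrac34(A+1),\qquad
 \hat C=(A-1)C+3(A+1). \label{hat}
\end{equation}

A second set of relations follows from the six-baryon vector $\omega=T^\dagger|\Omega\rangle$, for which $\|\omega\|^2=e_6$. Let $\psi\in\HH_A$ lie in the channel $c$, and let $b(\psi)$ be the adjoint of the operator creating it. Since $b_\alpha T^\dagger=T^\dagger B_\alpha$, we have $b(\psi)\omega=\pm T^\dagger\Theta T\psi$. Therefore
\begin{equation}
 \|b(\psi)\omega\|^2=e_{6-A}(\bar c)\,(\psi|N_A|\psi). \label{dens}
\end{equation}
The $A$-body density matrix of $\omega$ thus has the allowed multiplets as eigenvectors, with eigenvalues $e_A(c)\,e_{6-A}(\bar c)$. Its trace is
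\begin{equation}
 \sum_c d_c\,e_A(c)\,e_{6-A}(\bar c)=\binom6A e_6 . \label{quad1}
\end{equation}
For a two-baryon state $\psi$, one also has $\sum_\alpha\|b_\alpha b(\psi)\omega\|^2=4\|b(\psi)\omega\|^2$. Summing over an orthonormal basis of the pair channel $c$, and applying eq.~(\ref{dens}) to both sides, we find
\begin{equation}
 4\,d_c\,e_2(c)\,e_4(\bar c)=3\sum_{c'}d_{c'}\,e_3(c')\,e_3(\bar c')\,p(c|c'). \label{quad2}
\end{equation}
Here $p(c|c')$ is the probability that a given pair is in $c$ when three elementary baryons are in the allowed multiplet $c'$. Equations (\ref{quad1}) and (\ref{quad2}) give four-, five- and six-baryon eigenvalues in terms of three-baryon quantities.

\medskip
It remains to find $p$. The forbidden pair is created by $F^\dagger_a=d_{abc}\,b^\dagger_{b\uparrow}b^\dagger_{c\downarrow}$, where $d_{abc}$ is the symmetric SU(3) tensor. Every state $\sum_aF^\dagger_a\phi_a$ is annihilated by $T$. With $(D_a)_{bc}=d_{abc}$, the anticommutation relations give
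\[
 [F_a,F^\dagger_b]=\tfrac53\delta_{ab}-\sum_\sigma b^\dagger_\sigma D_bD_a\,b_\sigma ,
\]
and hence
\begin{equation}
 \Big\|\sum_aF^\dagger_a\phi_a\Big\|^2
 =\tfrac53\|\phi\|^2-\sum_i(\phi|K_i|\phi)+\sum_{a,b}(F_b\phi_a|F_a\phi_b). \label{gram}
\end{equation}
The operator $K_i=P\sum_eD_e\otimes D_e$ acts on the index $a$ and the flavor of the $i$-th baryon in $\phi_a$, and $P$ exchanges the two.

The standard identities \cite{MSW} give $\sum_eD_eXD_e=\frac53X$, $-\frac12X$ and $\frac56X$ for a singlet, a symmetric-octet and an antisymmetric-octet matrix $X$. The traces $\tr\sum_eD_e\otimes D_e=0$ and $\tr K=\frac{40}3$ fix the other two eigenvalues. One obtains
\begin{equation}
 K=\tfrac53,\ -\tfrac12,\ -\tfrac56,\ \tfrac23,\ \tfrac13
 \qquad\mbox{on}\qquad 1,\ 8_s,\ 8_a,\ 10+\ov{10},\ 27. \label{K}
\end{equation}

For one-baryon $\phi_a$ the last term of eq.~(\ref{gram}) is absent, and the norm vanishes only on the singlet. The forbidden pair therefore generates $(2\cdot8+10+\ov{10}+27)_{1/2}$ inside
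\[
 \HH_3=(3\cdot8+10+\ov{10}+2\cdot27+35+\ov{35})_{1/2}+(1+8+10+\ov{10}+27)_{3/2}.
\]
The orthogonal complement consists of the nine multiplets in Table~\ref{pair}, each occurring once. They are consequently eigenspaces of $N_3$.

Their pair probabilities are restricted as follows. The pair $8_0$ is absent, and the flavor of $c'$ must occur in the product of the flavor of $c$ with 8. By eq.~(\ref{hat}), the pair averages of $J^2$ and $C$ are $[J(J+1)+\frac94]/3$ and $(C+9)/3$. Finally, the conjugation automorphism of the octet only changes the sign of $d_{abc}$, and so preserves the complement. It follows that $p(10_1|c')=p(\ov{10}_1|\bar c')$. These conditions give Table~\ref{pair}, with one number $x$ left to be determined.

\begin{table}[t]
\caption{Pair probabilities $p(c|c')$. The value $x=27/104$ and the columns $u=3^4d_{c'}e_3(c')$ and $w=3^8d_{c'}e_3(c')e_3(\bar c')$ are obtained in sect.~4.}
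\label{pair}
\begin{center}
\begin{tabular}{|l|ccccc|rr|}
\hline
$c'\ \backslash\ c$ & $1_0$ & $27_0$ & $8_1$ & $10_1$ & $\ov{10}_1$ & $u$ & $w$\\
\hline
$8_{1/2}$ & $x$ & $\frac12-x$ & $1-\frac83x$ & $\frac43x-\frac14$ & $\frac43x-\frac14$ & 2080 & 270400\\
$27_{1/2}$ & 0 & 1/2 & 4/9 & 1/36 & 1/36 & 3600 & 240000\\
$35_{1/2}$ & 0 & 1/2 & 0 & 1/2 & 0 & 280 & 28000\\
$\ov{35}_{1/2}$ & 0 & 1/2 & 0 & 0 & 1/2 & 7000 & 28000\\
\hline
$1_{3/2}$ & 0 & 0 & 1 & 0 & 0 & 420 & 44100\\
$8_{3/2}$ & 0 & 0 & 2/3 & 1/6 & 1/6 & 1440 & 64800\\
$10_{3/2}$ & 0 & 0 & 1/3 & 2/3 & 0 & 120 & 9000\\
$\ov{10}_{3/2}$ & 0 & 0 & 1/3 & 0 & 2/3 & 3000 & 9000\\
$27_{3/2}$ & 0 & 0 & 1/9 & 4/9 & 4/9 & 1260 & 14700\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Eigenvalues for three to six baryons}

We begin with a core of nucleons, to which one hyperon is added. The argument leading to eq.~(\ref{lin}) applies also to the 12-mode shell of $u$ and $d$ quarks, with $6-A$ replaced by $4-A$. The six $NN$ states have $e=\frac{10}9$ and $M_2=\frac{20}9$, and there are four $NNN$ states. Thus $3\cdot4\,e(NNN)=6\cdot\frac{10}9\cdot\frac{20}9$, or $e_3(\ov{35}_{1/2})=\frac{100}{81}$.

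Let the core have $4-h$ nucleons, spin $\vec J_0$ and isospin $\vec I_0$. Write the diagonal block of the kernel for a hyperon $Y$ as $e_{\rm core}\,n_Y$. The operator creating a $\Lambda$ or $\Sigma$ is $3^{-1/2}\sum_k[Q^\dagger_ks^\dagger_k]_{1/2}$, where $k$ is the color. The normalized light diquark $Q^\dagger_k$ has spin and isospin both 0 for $\Lambda$ and both 1 for $\Sigma$. The $s$ quark is not blocked, so $n_Y$ is given by $\frac13\sum_kQ_kQ^\dagger_k$. This operator counts antitriplet pairs among the $3h$ holes of the light shell.

By eq.~(\ref{color}) there are $\frac32h(h+1)$ such pairs, and $g_h$ of them have spin 0. Their spins add up to $(h+1)\vec J_0$ and their isospins to $(h+1)\vec I_0$. The added diquark has projections opposite to those of the hole pair it fills. For the $\Sigma$, the trace over the $s$-quark spin turns the spin-$\frac12$ projector into $\frac23$, and the projected spin $\vec s_\Sigma$ into $\frac13$ of the diquark spin. Denoting the average over the six $\Sigma$ states by brackets, we find
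\begin{equation}
 n_\Lambda=\frac{g_h}3,\quad
 \langle n_\Sigma\rangle=\frac{\frac32h(h+1)-g_h}{27},\quad
 \langle n_\Sigma\vec s_\Sigma\rangle=-\frac{h+1}{54}\vec J_0,\quad
 \langle n_\Sigma\vec t_\Sigma\rangle=-\frac{h+1}{27}\vec I_0 . \label{Y}
\end{equation}

Both $NN$ cores have $g_2=\frac52$, so every $\Lambda NN$ state has the norm $\frac{25}{27}$. For the core $(J_0,I_0)=(1,0)$, eq.~(\ref{Y}) gives $n_\Sigma=\frac{13}{54}-\frac29\vec s_\Sigma\cdot\vec J_0$. The $\Sigma NN$ norms are then $\frac{125}{243}$ for $J=\frac12$ and $\frac{35}{243}$ for $J=\frac32$. For the core $(0,1)$, the values $n_I$ of $n_\Sigma$ obey
\[
 n_0+3n_1+5n_2=\tfrac{13}6,\qquad -2n_0-3n_1+5n_2=-2 .
\]
At strangeness $-1$, the multiplets $\ov{35}$, 27, 35 and $\ov{10}$ contain the isospins $\{0,1\}$, 1, 2 and 0, respectively. The trace at $(J,I)=(\frac12,0)$ thus reads $\frac{25}{27}+\frac{10}9n_0=\frac{100}{81}$. Hence $(n_0,n_1,n_2)=(\frac5{18},\frac59,\frac2{45})$, and the other traces give
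\begin{equation}
\begin{gathered}
 e_3(35_{1/2})=\tfrac4{81},\qquad e_3(\ov{10}_{3/2})=\tfrac{25}{27},\qquad
 e_3(27_{3/2})=\tfrac{35}{243},\\
 e_3(27_{1/2})=\tfrac{25}{27}+\tfrac{50}{81}+\tfrac{125}{243}-\tfrac{100}{81}=\tfrac{200}{243}.
\end{gathered}
\end{equation}

For the $NNN$ core, $g_1=\frac32$ and $n_\Lambda=\frac12$. Eleven light quarks can only have $I=\frac12$, so $n_\Sigma$ vanishes for $I=\frac32$. Its values $n_J$ at $I=\frac12$ satisfy $n_0+3n_1=\frac23$ and $n_0-n_1=\frac49$, so that $n_0=\frac12$ and $n_1=\frac1{18}$. The only quark multiplets with strangeness $-1$ are $\ov{28}_0$ and $\ov{35}_1$, and therefore
\begin{equation}
 e_4(\ov{28}_0)=\tfrac{100}{81}\left(\tfrac12+\tfrac12\right)=\tfrac{100}{81},\qquad
 e_4(\ov{35}_1)=\tfrac{100}{81}\left(\tfrac12+\tfrac1{18}\right)=\tfrac{500}{729}. \label{YNNN}
\end{equation}

\medskip
The sum rules now determine everything else. In eq.~(\ref{lin}), take $A=2$ and let $X$ project on the pair channel $c$. With $u$ as defined in Table~\ref{pair},
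\begin{equation}
 \sum_{c'}u(c')\,p(c|c')=27\,d_c\,e_2(c)\,M_4(c)=540,\ 5940,\ 4800,\ 1320,\ 6600 \label{rows}
\end{equation}
for $c=1_0,27_0,8_1,10_1,\ov{10}_1$. The first two equations give $u(8_{1/2})=2080$ and $x=\frac{27}{104}$. The fifth, fourth and third then give in turn $u(8_{3/2})=1440$, $u(10_{3/2})=120$ and $u(1_{3/2})=420$. This completes the three-baryon part of Table~\ref{main} and fixes the column $w$.

The sum of this column is 708000. Equation (\ref{quad1}), for $A=3$ and then for $A=1$, yields
\begin{equation}
 e_6=\frac{708000}{20\cdot3^8}=\frac{11800}{2187},\qquad
 e_5(8_{1/2})=\frac6{16}\,e_6=\frac{1475}{729}. \label{e6}
\end{equation}
In the same order of channels as in eq.~(\ref{rows}), Table~\ref{pair} gives
\[
 \sum_{c'}w(c')\,p(c|c')=70200,\ 213000,\ 284800,\ 70000,\ 70000,
\]
while $d_ce_2(c)=2,\,30,\,\frac{64}3,\,\frac{20}3,\,\frac{100}3$. Equation (\ref{quad2}) then gives
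\begin{equation}
 e_4=\frac{325}{81},\ \frac{1775}{2187},\ \frac{2225}{1458},\ \frac{875}{729},\ \frac{175}{729}
 \quad\mbox{for}\quad 1_0,\ 27_0,\ 8_1,\ \ov{10}_1,\ 10_1 . \label{e4}
\end{equation}

Four octet baryons cannot have $J=3$, so only $8_2$ and $27_2$ remain. Put $Z[f]=81\sum_cd_ce_4(c)f(c)$. Equation (\ref{lin}) for $A=3$, with $X=1$, $C$ and $J^2$, reads
\begin{equation}
\begin{split}
 4Z[1]&=\textstyle\sum uM_3=79600,\\
 2Z[C]+12Z[1]&=\textstyle\sum uM_3\,C=591600,\\
 2Z[J^2]+3Z[1]&=\textstyle\sum uM_3\,J(J+1)=141300 .
\end{split}\label{moments}
\end{equation}
Thus $Z[1]=19900$, $Z[C]=176400$ and $Z[J^2]=40800$. The seven channels in eqs.~(\ref{YNNN}) and (\ref{e4}) contribute 17200 to $Z[1]$ and 164500 to $Z[C]$. The two missing terms of $Z[1]$ therefore obey $z_8+z_{27}=2700$ and $3z_8+8z_{27}=11900$. Hence $z_8=1940$ and $z_{27}=760$, or
\begin{equation}
 e_4(8_2)=\frac{97}{162},\qquad e_4(27_2)=\frac{152}{2187}. \label{J2}
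\end{equation}
Finally, eq.~(\ref{lin}) with $A=4$ and $X=1$ gives
\[
 16\,e_5(8_{1/2})+40\,e_5(\ov{10}_{3/2})
 =\frac2{45}\,\frac{18Z[1]-Z[J^2]-Z[C]}{81}=\frac{18800}{243},
\]
so that $e_5(\ov{10}_{3/2})=\frac{820}{729}$. This establishes Table~\ref{main}.

\medskip
The result can be checked in three ways. First, the $J=\frac12$ eigenvalues and $YNN$ norms agree with Table IV of ref.~\cite{NS}. Second, $Z[J^2]$ was not used to determine any $e_4$. The $J=1$ and $J=2$ entries of Table~\ref{main} give $2\cdot12300+6\cdot2700=40800$ for it, as required.

Third, $e_4(27_2)$ can be evaluated without the sum rules. It is the sum of the norms of $pn\Sigma^+\Lambda$ and $pn\Sigma^+\Sigma^0$ with all spins up. Let a monomial $xyz$ denote the creation of these three quarks, averaged over the six color assignments. With $\delta=u_\uparrow d_\downarrow-u_\downarrow d_\uparrow$, the baryons are, up to signs,
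\[
\begin{gathered}
 p=\sqrt2\,u_\uparrow\delta,\qquad n=\sqrt2\,d_\uparrow\delta,\qquad \Lambda=\sqrt3\,s_\uparrow\delta,\\
 \Sigma^+=\sqrt2\,u_\uparrow u_\downarrow s_\uparrow,\qquad
 \Sigma^0=s_\uparrow(u_\uparrow d_\downarrow+u_\downarrow d_\uparrow).
\end{gathered}
\]
Terms with $s_\downarrow$ have been dropped, since they cannot contribute at $J_z=2$. Each product consists of three Slater determinants of equal weight, labeled by the color of $d_\downarrow$. We count the color assignments for one of them and omit the common factor $2\sqrt2$. The amplitude is $-\frac8{648}=-\frac1{81}$ if the fourth monomial is $s_\uparrow u_\uparrow d_\downarrow$. It is $\frac4{324}+\frac8{1296}=\frac1{54}$ if that monomial is $s_\uparrow u_\downarrow d_\uparrow$. The sum of the norms is
\[
 24\left[3\left(\tfrac5{162}\right)^2+\left(\tfrac1{162}\right)^2\right]=\tfrac{152}{2187},
\]
in agreement with eq.~(\ref{J2}).

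\section{Four-body forbidden states and hypernuclei}

We call a forbidden state \emph{irreducible} if it is orthogonal to all states obtained by adding baryons to a smaller forbidden state. Such a state is not removed by the orthogonality conditions on its subsystems. All nine $e_3$ are nonzero, so three baryons have no irreducible forbidden state.

For four baryons, the reducible forbidden states are therefore the image of the map $\phi\mapsto\sum_aF^\dagger_a\phi_a$ on $8\otimes\HH_2$. Let ${\cal K}$ be its null space. Write $F_a\phi_b=\gamma_{ab}|0)$. Suppose that $\gamma$ is symmetric, and that $\phi$ has no component in which $a$ and one baryon form a flavor singlet. Equations (\ref{gram}) and (\ref{K}) then bound the squared norm of the image from below by $(\frac53-2\cdot\frac23)\|\phi\|^2$. An element of ${\cal K}$ is thus determined by the antisymmetric part of $\gamma$ together with its singlet component. These transform as $(8+10+\ov{10})_0$ and $8_0+8_1$, so that
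\begin{equation}
 {\cal K}\subseteq(2\cdot8+10+\ov{10})_0+8_1 . \label{ker}
\end{equation}

\begin{table}[t]
\caption{Flavor multiplicities for four baryons. The $J=0,1,2$ parts of $\HH_4$ are the fourth powers of the octet with permutation symmetry $[22]$, $[211]$, $[1111]$.}
\label{mult}
\begin{center}
\begin{tabular}{|c|c|cccccccccc|}
\hline
$J$ & & 1 & 8 & 10 & $\ov{10}$ & 27 & 28 & $\ov{28}$ & 35 & $\ov{35}$ & 64\\
\hline
0 & $\HH_4$ & 2&2&1&1&4&1&1&1&1&1\\
  & $8\otimes\HH_2$ & 1&4&2&2&3&0&0&1&1&1\\
\hline
1 & $\HH_4$ & 1&4&3&3&3&0&0&2&2&1\\
  & $8\otimes\HH_2$ & 1&4&2&2&3&0&0&1&1&0\\
\hline
2 & $\HH_4$ & 0&2&0&0&2&0&0&0&0&0\\
\hline
\end{tabular}
\end{center}
\end{table}

We subtract from $\HH_4$ both this image and the nine allowed multiplets. According to Table~\ref{mult}, the remainder is
\[
 {\cal K}+(28-2\cdot8-10-\ov{10})_0+(35+64-8)_1+(8+27)_2 .
\]
Multiplicities cannot be negative, so equality holds in eq.~(\ref{ker}). The irreducible forbidden states of four baryons are exactly
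\begin{equation}
 28_0+35_1+64_1+8_2+27_2 , \label{irr}
\end{equation}
500 states in all. The example (\ref{example}) is the highest-weight state of $64_1$. The first three multiplets can be excluded by counting the $u$ quarks of their highest-weight states. A similar count gives the known forbidden configuration of $^5_\Lambda$He \cite{Nemura}. The last two cannot be found in this way, since each has an allowed partner with the same quantum numbers.

\medskip
Table~\ref{hyp} gives the single-channel eigenvalues for $YNNN$, which correspond to the $YN$ eigenvalues in Table 1 of ref.~\cite{Oka}. The $\Lambda$ and $\Sigma$ entries were obtained in sect.~4. The light quark $q$ of a $\Xi$ must fill one of the three holes $k$, and hence
\[
 n_\Xi=\tfrac1{12}\sum_k(1-\vec\sigma_q\cdot\vec\sigma_k)(1-\vec\tau_q\cdot\vec\tau_k).
\]
The holes have the wave function of a nucleon, with spin and isospin matrices $\sigma_0$ and $\tau_0$. The SU(6) matrix elements $\sum_k\sigma_k\tau_k\to\frac53\sigma_0\tau_0$ and $\sigma_q\to-\frac13\sigma_\Xi$ give
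\begin{equation}
 n_\Xi=\tfrac1{12}\left[3+\tfrac13\vec\sigma_\Xi\cdot\vec\sigma_0-\vec\tau_\Xi\cdot\vec\tau_0
 -\tfrac59(\vec\sigma_\Xi\cdot\vec\sigma_0)(\vec\tau_\Xi\cdot\vec\tau_0)\right].
\end{equation}

\begin{table}[t]
\caption{Single-channel eigenvalues for a hyperon and three nucleons.}
\label{hyp}
\begin{center}
\begin{tabular}{|rl|c||rl|c|}
\hline
 & $(J,I)$ & $e$ & & $(J,I)$ & $e$\\
\hline
$\Lambda NNN$ & $(0,\frac12)$, $(1,\frac12)$ & 50/81 & $\Xi NNN$ & $(0,0)$ & 0\\
$\Sigma NNN$ & $(0,\frac12)$ & 50/81 & $\Xi NNN$ & $(1,0)$ & 200/243\\
$\Sigma NNN$ & $(1,\frac12)$ & 50/729 & $\Xi NNN$ & $(0,1)$ & 200/729\\
$\Sigma NNN$ & $(0,\frac32)$, $(1,\frac32)$ & 0 & $\Xi NNN$ & $(1,1)$ & 400/2187\\
\hline
\end{tabular}
\end{center}
\end{table}

Ref.~\cite{Oka} suggested that the two almost forbidden $\Sigma N$ states may prevent $\Sigma$ hypernuclei from binding. For three nucleons the blocking turns out to be very selective. Three $\Sigma NNN$ channels are forbidden or almost forbidden, while at $(J,I)=(0,\frac12)$ the $\Sigma$ is blocked no more than a $\Lambda$. These are the quantum numbers assigned to the observed $^4_\Sigma$He \cite{Sigma}. Likewise, the least blocked $\Xi NNN$ channel is $(1,0)$, where a bound state has been predicted \cite{Xi}. These agreements are suggestive, but an eigenvalue alone does not establish binding.

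One consequence is independent of the hamiltonian. For any quark state $\Psi$, the compact baryonic amplitude $T^\dagger\Psi$ is orthogonal to all forbidden states. The coupled $\Lambda NNN$--$\Sigma NNN$ kernel has rank one for each $J$, so the weights of its two components are proportional to the entries of Table~\ref{hyp}. The ratio $\Sigma:\Lambda$ in this amplitude is therefore $1:1$ for $J=0$ and $1:9$ for $J=1$.

\section{Conclusion and Discussion}

The quark Pauli problem in the $0s$ shell is now solved for any number of octet baryons. The numbers of allowed states are 420 out of 1820 for $A=4$, 56 out of 4368 for $A=5$, and one out of 8008 for $A=6$. Two of the allowed four-baryon multiplets, $10_1$ and $27_2$, have eigenvalues comparable to those of the strongly repulsive $\Sigma N$ channels. The forbidden pair accounts for every forbidden state of three baryons, but it misses the five multiplets (\ref{irr}) of four. A few-body calculation that imposes only the pairwise condition \cite{FSN} therefore needs additional projectors at $A=4$ in those channels.

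The large eigenvalues in Table~\ref{main} should not be read as a net attraction. In the flavor-symmetric limit, the color-magnetic energy of the compact state exceeds that of separated baryons by $A(9A-22)+\frac43J(J+1)+4C$, in units of $(m_\Delta-m_N)/16$ \cite{Jaffe,AMS}. This is positive in every channel with $A\ge3$.

Our results concern the normalization kernel. They assume SU(6) baryon wave functions and one orbit per flavor. We have not calculated phase shifts, core radii or binding energies, nor have we addressed the weak decay treated in ref.~\cite{Oka}. Orbitally excited configurations remain to be studied. So does the question of which forbidden states with $A\ge5$ are irreducible.

\end{document}
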